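# An analytic study of the minimal fine tuning in the DiracNMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans with non-universal gaugino masses have found a minimal fine tuning of 32 in the DiracNMSSM and 14 in the GNMSSM, and later scans of the MSSM reached about 10. We treat the minimisation analytically. The sensitivities to all mass parameters obey an exact sum rule, whose value is fixed by the low-energy spectrum. This gives a lower bound that no focus point can evade. We then construct points with a weakly coupled singlet that come within a factor of about two of the bound. For a published two-loop spectrum with a 3.3 TeV gluino we obtain $\Delta\simeq3.8$ in the DiracNMSSM and $\Delta\simeq5.0$ in the GNMSSM. For a 5 TeV gluino the values are 9 and 12. The estimated uncertainty is 20%.

## 1 Introduction

A Higgs mass of 125 GeV and the absence of superpartners at the LHC both point to heavy stops and gluinos, and so to a fine-tuned electroweak scale. Singlet extensions of the MSSM can ease the problem by raising the Higgs mass at tree level. Two examples are the generalised NMSSM (GNMSSM) [1] and the DiracNMSSM of Lu, Murayama, Ruderman and Tobioka [2]. An independent remedy is the gaugino focus point, at which the wino and gluino contributions to the Higgs soft mass cancel [3–5].

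Kaminska, Ross, Schmidt-Hoberg and Staub [6] combined these ideas in numerical scans concentrated on a large singlet coupling $\lambda$ and small $\tan\beta$. With fixed non-universal gaugino mass ratios, their best points have $\Delta=32$ in the DiracNMSSM and $\Delta=14$ in the GNMSSM. Ross, Schmidt-Hoberg and Staub [7] later included loop corrections in the measure. They found $\Delta\simeq10$ in the MSSM and its non-holomorphic extension, using the limits of 2016 and $122<m_h/\text{GeV}<128$. We know of no lower value since the Higgs discovery for independent GUT-scale mass parameters.

A scan bounds the minimum only from above. Here we derive a lower bound for a given spectrum and use it to locate much less tuned points. Our starting point is a scaling argument of Barbieri and Strumia [8]. They observed that the weak scale is stationary under a common rescaling of all masses when $m_h^2$ equals the $\beta$-function of the Higgs mass parameter. That some loop-sized tuning survives at a focus point is also familiar [9]. We turn the scaling argument into a sum rule for the individual sensitivities, and then solve the conditions under which this irreducible total is divided equally among many parameters.

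In sec. 2 we define the models and give the Higgs mass parameter. Sec. 3 contains the measure and the lower bound, and sec. 4 the construction and its numerical values. We conclude in sec. 5. The appendices derive the renormalisation group coefficients and the loop terms. No spectrum generator was run for this work: the numbers follow from the formulae below and from spectra published in Ref. [5].

## 2 The models

### 2.1 Superpotential and soft terms

The superpotentials are
$$
\begin{aligned}
\mathcal W_{\rm Dirac}&=\mathcal W_{\rm MSSM}+\lambda SH_uH_d+M_sS\bar S,\\
\mathcal W_{\rm G}&=\mathcal W_{\rm MSSM}+\lambda SH_uH_d+\tfrac12\mu_sS^2+\tfrac13\kappa S^3 ,
\end{aligned}\tag{2.1}
$$
where linear terms have been removed by shifting the singlets. The soft terms of the DiracNMSSM Higgs sector are
$$
\begin{aligned}
V_{\rm soft}={}&m_{h_u}^2|h_u|^2+m_{h_d}^2|h_d|^2+m_s^2|s|^2+m_{\bar s}^2|\bar s|^2\\
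&+\left(B_\mu h_uh_d+\lambda A_\lambda sh_uh_d+b_ss\bar s+t_ss+t_{\bar s}\bar s+\text{h.c.}\right).
\end{aligned}\tag{2.2}
$$
In the GNMSSM $\bar s$ is absent, $b_s$ multiplies $s^2$, and there is a term $\frac13\kappa A_\kappa s^3$.

We use the boundary conditions of Ref. [6] at the GUT scale $\Lambda$. The sfermions have a common mass $m_0$ and trilinear coupling $A_0$, and the terms in (2.2) are independent. The gaugino masses are $(M_1,M_2,M_3)=(a,b,1)\,m_{1/2}$.

### 2.2 The Higgs sector at small $\lambda$

The bound of sec. 3 holds for all parameter values. The construction of sec. 4 uses the region with large $\tan\beta$, $\lambda^2\ll1$, singlets several times heavier than the stops, and
$$
m_0=A_\lambda=b_s=t_s=t_{\bar s}=\kappa=A_\kappa=0\quad\text{at }\Lambda .\tag{2.3}
$$
The singlet VEVs are then only radiatively induced and can be neglected. One doublet $H$ is light, with mass term $m_H^2|H|^2$ and $m_h^2=-2m_H^2$.

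To first order in $\lambda^2$ and $A_0$, the appendices give
$$
\begin{aligned}
m_H^2={}&F(m_{1/2},a,b)+\mu^2-\big(B_\mu+|\hat B\mu|\big)\sin2\beta
+c_um_{h_u}^2+c_dm_{h_d}^2+2c_AA_0m_{1/2}\\
&-\lambda^2\left[q\,m_{1/2}^2+k\,(m_s^2+m_{h_d}^2)\right]
+\frac{\ell\lambda^2M_s^2}{16\pi^2}\ln\left(1+\frac{m_{\bar s}^2}{M_s^2}\right).
\end{aligned}\tag{2.4}
$$
Here $F$ is the MSSM gaugino contribution, including thresholds. The quantity $\hat B\propto m_{1/2}$ is the $B$-term induced by the gauginos, and the sign of $\mu$ is chosen so that it adds to $B_\mu$. The last term is the threshold correction of Ref. [2] and is absent in the GNMSSM.

The multiplicative running of $\mu$, $B_\mu$ and $M_s$ has been absorbed into these symbols. All other parameters are GUT-scale values. Since $m_H^2$ is an eigenvalue of the doublet mass matrix, it is stationary in $\beta$, and its first derivatives can be taken at fixed $\beta$.

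For $a\simeq1$, $b\simeq2.6$ and $\tan\beta=20$, appendix A yields
$$
c_u=0.68,\quad c_d=0.027,\quad c_A=0.23,\quad k=0.30,\quad q=0.39,\quad \ell=1.10 .\tag{2.5}
$$
The solution found below exists for any positive values of these coefficients.

## 3 Fine tuning and a sum rule

### 3.1 The measure

We use the standard measure [10],
$$
\Delta=\max_p|\Delta_p|,\qquad \Delta_p=\frac{\partial\ln v^2}{\partial\ln p},\tag{3.1}
$$
with all other GUT-scale inputs held fixed. As in Ref. [6], the DiracNMSSM parameters are $\lambda$ and the $N=14$ dimensionful inputs
$$
m_0,\ m_{1/2},\ A_0,\ \mu,\ B_\mu,\ A_\lambda,\ M_s,\ b_s,\ t_s,\ t_{\bar s},\ m_s^2,\ m_{\bar s}^2,\ m_{h_d}^2,\ m_{h_u}^2 .\tag{3.2}
$$
The GNMSSM has $\lambda$, $\kappa$ and $N=13$ dimensionful inputs. The ratios $a$ and $b$ are regarded as fixed by the underlying theory and are not varied.

Following Refs. [4,7], we raise each dimensionful parameter to mass dimension two, so that $\Delta_\mu=\partial\ln v^2/\partial\ln\mu^2$. Following Ref. [7], we include loop corrections in $v$.

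### 3.2 The sum rule and a lower bound

In a mass-independent scheme the physical weak scale depends only on the inputs and on $\Lambda$. By dimensional analysis, $v^2$ is homogeneous of degree one in $\Lambda^2$ and the dimension-two inputs. Euler's relation gives
$$
\sum_{p\ \text{dimensionful}}\Delta_p=1-\mathcal A,\qquad \mathcal A\equiv\frac{\partial\ln v^2}{\partial\ln\Lambda^2}.\tag{3.3}
$$

Despite its definition, $\mathcal A$ is a low-energy quantity. Write $v^2=G(P(Q),Q)$, where $P(Q)$ are the running parameters at a scale $Q$ near the superpartner masses. At fixed inputs, $P$ depends on $Q$ and $\Lambda$ only through $Q/\Lambda$. Since $v$ does not depend on $Q$,
$$
\mathcal A=-\sum_P\frac{\partial\ln G}{\partial P}\frac{dP}{d\ln Q^2}=\left.\frac{\partial\ln G}{\partial\ln Q^2}\right|_P .\tag{3.4}
$$
The right-hand side makes no reference to the boundary conditions. The sum in (3.3) has $N$ terms, so every point of either model satisfies, to all orders,
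$$
\boxed{\ \Delta\ \ge\ \frac{|\mathcal A-1|}{N}\ }\tag{3.5}
$$

At one loop the explicit scale dependence of the effective potential is $\partial V/\partial\ln Q^2=-\text{Str}\,\mathcal M^4/64\pi^2$. Differentiating the minimum conditions then gives
$$
\mathcal A=\frac1{32\pi^2v}\sum_i\frac{\xi_i}{m_{h_i}^2}\,\frac{\partial\,\text{Str}\,\mathcal M^4}{\partial h_i},\tag{3.6}
$$
where the $h_i$ are the CP even mass eigenstates and $\xi_i=\partial v/\partial h_i$. This holds for arbitrary singlet–doublet mixing.

In the region of sec. 2.2 only the SM-like state matters, and appendix B gives
$$
\mathcal A\simeq\frac{6y_t^2\left(m_{\tilde t_1}^2+m_{\tilde t_2}^2+A_t^2\right)-6g_2^2M_2^2-2g'^2M_1^2}{16\pi^2m_h^2},\tag{3.7}
$$
with all quantities taken at $Q$.

A focus point can therefore remove the large logarithm from each $\Delta_p$, but it cannot change their sum at a given spectrum. Even a model with a single mass parameter has $\Delta\ge|\mathcal A-1|$. The best one can do is to give many of the $\Delta_p$ the same sign and size.

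## 4 Low fine tuning in the DiracNMSSM and the GNMSSM

### 4.1 Points with equal sensitivities

The Higgs quartic coupling depends only weakly on the inputs, so
$$
\Delta_p=-\frac{2\sigma_p}{m_h^2},\qquad \sigma_p\equiv\frac{\partial m_H^2}{\partial\ln p}.\tag{4.1}
$$
We want as many $\sigma_p$ as possible to equal a common value $\delta>0$. The obstacle is $\lambda$. Every singlet term in (2.4) is proportional to $\lambda^2$, so their sensitivities accumulate in $\sigma_\lambda$. They can be offset by the terms $q\,m_{1/2}^2$ and $k\,m_{h_d}^2$, and this requirement determines $\lambda$.

Let $j=3$ in the DiracNMSSM and $j=1$ in the GNMSSM. Given $\delta$, let $z$ solve
$$
\frac{q\,m_{1/2}^2}{k\,\delta}\,z+\frac{z}{c_d-z}=j-\frac12,\qquad 0<z<c_d .\tag{4.2}
$$
The left-hand side increases from zero to infinity, so there is exactly one root. Now choose
$$
\begin{gathered}
\lambda^2=\frac zk,\qquad m_s^2=-\frac\delta z,\qquad m_{h_d}^2=\frac{\delta}{c_d-z},\qquad m_{h_u}^2=\frac\delta{c_u},\\
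A_0=\frac{\delta}{c_Am_{1/2}},\qquad \mu^2-\tfrac12|\hat B\mu|\sin2\beta=\delta .
\end{gathered}\tag{4.3}
$$
Differentiating (2.4) shows that $\sigma_p=\delta$ for $p=m_s^2$, $m_{h_d}^2$, $m_{h_u}^2$, $A_0^2$ and $\mu^2$.

The DiracNMSSM has two further useful parameters. With $\rho=m_{\bar s}^2/M_s^2$ and $C=\ell\lambda^2M_s^2/16\pi^2$,
$$
\sigma_{m_{\bar s}^2}=C\,\frac{\rho}{1+\rho},\qquad \sigma_{M_s^2}=C\left[\ln(1+\rho)-\frac{\rho}{1+\rho}\right].\tag{4.4}
$$
Both equal $\delta$ if $\ln(1+\rho)=2\rho/(1+\rho)$ and $C=\delta(1+\rho)/\rho$, that is, if
$$
\rho=3.92,\qquad C=1.255\,\delta .\tag{4.5}
$$

In both models the singlet mass parameters now contribute $j\delta$ to (2.4). Using (4.2),
$$
\sigma_\lambda=2\left[j\delta-\lambda^2\left(q\,m_{1/2}^2+k\,m_{h_d}^2\right)\right]=\delta .\tag{4.6}
$$
The parameters in (2.3) have $\sigma_p=0$. In the GNMSSM, $\mu_s$ enters only through the end point of the running, and its sensitivity is negligible.

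We satisfy the two electroweak minimum conditions by choosing $b$ and $B_\mu$. This is possible because $\partial F/\partial b\neq0$, as eq. (4.10) below shows. The sensitivity to $B_\mu$ is the usual cost of a heavy second doublet [11],
$$
\Delta_{B_\mu}=\frac{m_A^2\sin^22\beta-2|\hat B\mu|\sin2\beta}{m_h^2}.\tag{4.7}
$$
At the focus point the heavy wino makes $m_A$ large, which is why we work at large $\tan\beta$.

The remaining sensitivity, to $m_{1/2}$, is a small difference of large terms and would be hard to compute directly. The sum rule supplies it. With $n=j+5$, there are $n-1$ mass parameters with $\sigma_p=\delta$, and so
$$
\Delta_{m_{1/2}}=1-\mathcal A-\Delta_{B_\mu}+(n-1)\frac{2\delta}{m_h^2}.\tag{4.8}
$$

Finally we choose $\delta$ so that this also equals $-2\delta/m_h^2$. Such a $\delta$ exists by continuity. Indeed, $\mathcal A$ is nearly independent of $\delta$. Also, (4.2) implies $m_{h_d}^2<(j+\frac12)\delta/c_d$, so at $\tan\beta=20$ the increase in $\Delta_{B_\mu}$ is less than $0.7\times2\delta/m_h^2$. The result is
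$$
\boxed{\ \Delta=\max\left\{\frac{\mathcal A-1+\Delta_{B_\mu}}{n},\ |\Delta_{B_\mu}|\right\},\qquad
n=\begin{cases}8&\text{DiracNMSSM}\\6&\text{GNMSSM}\end{cases}\ }\tag{4.9}
$$

### 4.2 Two explicit spectra

Yanagida and Yokozaki [5] computed two MSSM focus point spectra with SuSpect. They used two-loop running, $\tan\beta=20$, and vanishing scalar masses and trilinear couplings at $\Lambda$. Table 1 lists their values.

| | $m_{1/2}$ | $a$ | $b$ | $\lvert\mu\rvert$ | $m_{\tilde g}$ | $m_{\tilde t_1}$ | $m_{\tilde t_2}$ | $A_t$ | $m_{\tilde e_L}$ | $m_{\tilde\tau_1}$ | $m_h$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| I | 1517 | 1.08 | 2.70 | 355 | 3280 | 1760 | 3420 | −3100 | 2610 | 375 | 123 |
| II | 2418 | 1.03 | 2.56 | 578 | 5050 | 2790 | 5190 | −4700 | 3890 | 577 | 125 |

*Table 1. The spectra of Ref. [5] in our notation. Masses are in GeV.*

At $Q=3$ TeV they also give
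$$
\begin{aligned}
m_{h_u}^2(Q)&=(-1.21+0.21b^2-0.10b-0.017a-0.006ab+0.009a^2)\,m_{1/2}^2,\\
\hat B&=(0.290-0.300b-0.017a)\,m_{1/2}.
\end{aligned}\tag{4.10}
$$
Thus $\partial F/\partial b\simeq1.0\,m_{1/2}^2$, and $|\hat B|=0.82$ TeV and $1.20$ TeV for the two spectra.

We evaluate (3.7) with $y_t^2=0.66$, $g_2^2=0.41$, $g'^2=0.13$ and $m_h=125$ GeV. For the gauginos we use the usual ratios $M_2(Q)=0.82\,M_2(\Lambda)$ and $M_1(Q)=0.45\,M_1(\Lambda)$. With masses in TeV,
$$
\mathcal A_{\rm I}=\frac{96.6-27.8-0.1}{2.467}\simeq28,\qquad
\mathcal A_{\rm II}=\frac{225.0-63.6-0.3}{2.467}\simeq65 .\tag{4.11}
$$

In (4.7) we set $m_A^2=m_{\tilde e_L}^2+m_{h_d}^2$. The fields $h_d$ and $\tilde e_L$ receive the same gaugino contributions, and the Yukawa couplings lower the mass of $h_d$. This choice therefore overestimates both $m_A$ and $\Delta$. Solving (4.2)–(4.9) gives Table 2.

| | Dirac I | GNMSSM I | Dirac II | GNMSSM II |
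|---|---|---|---|---|
| $\delta$ [TeV²] | 0.030 | 0.039 | 0.071 | 0.093 |
| $z$ | 0.0141 | 0.0042 | 0.0137 | 0.0040 |
| $\lambda$ | 0.22 | 0.12 | 0.21 | 0.12 |
| $\lvert\mu\rvert$ [GeV] | 194 | 219 | 298 | 336 |
| $A_0$ [TeV] | 0.09 | 0.11 | 0.13 | 0.17 |
| $m_{h_u}^2$ [TeV²] | 0.044 | 0.057 | 0.10 | 0.14 |
| $m_{h_d}^2$ [TeV²] | 2.3 | 1.7 | 5.4 | 4.0 |
| $m_s^2$ [TeV²] | −2.1 | −9.4 | −5.2 | −23 |
| $M_s$ or $\mu_s$ [TeV] | 11 | 11 | 17 | 17 |
| $m_{\bar s}$ [TeV] | 21 | – | 33 | – |
| $\Delta_{B_\mu}$ | 3.8 | 3.1 | 8.5 | 7.1 |
| **$\Delta$** | **3.8** | **5.0** | **9.1** | **12** |
| lower bound (3.5) | 1.9 | 2.1 | 4.6 | 4.9 |

*Table 2. Points with equal sensitivities. The value of $\mu_s$ is a free choice.*

The negative $m_s^2$ is much smaller in magnitude than $M_s^2$ or $\mu_s^2$, so no singlet is tachyonic.

The new inputs barely change the masses entering (3.7), so it is consistent to use Table 1. Their contribution to (2.4) largely replaces that of the original $\mu^2$. For Dirac I the net change is $0.07\ \text{TeV}^2$, which is compensated by lowering $b$ by 0.03. In all four cases $b$ and $A_t$ move by about 2% or less, and the stop masses by about 1% or less. The Higgs mass shifts by about 0.2 GeV through the stops. Its tree-level singlet contribution is below 0.1 GeV.

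### 4.3 Accuracy, constraints and comparison

**Accuracy.** Eq. (2.4) omits terms of order $\lambda^4$ and $A_0^2$, and singlet thresholds without a large logarithm. Each is of order $0.1\,\delta$ or a little more. We expect two-loop and bottom Yukawa effects to change the coefficients (2.5) by 10–20%.

Such corrections move the points but do not alter (4.9). The conditions of sec. 4.1 were solved one after another, each by a simple root, so their Jacobian is non-singular and the solution persists under small perturbations. Eq. (4.9) then follows from the exact sum rule. The inputs in Table 2, and especially $b$, would have to be readjusted in this way in a spectrum generator.

The main uncertainty in $\Delta$ is the two-loop correction to $\mathcal A$. The numerator of (3.7) changes by about 12% per unit of $\ln Q$, and we assign an overall error of 20%. This is an estimate rather than a bound.

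**Constraints.** Both Higgs masses lie in the window of Ref. [7]. The coloured states are well above the LHC limits, which are about 2.3 TeV for the gluino and 1.3 TeV for stops [12]. The lightest superpartner is a higgsino with $\Omega h^2\simeq0.1\,(\mu/\text{TeV})^2$ [13], which satisfies the upper limit imposed in Ref. [6].

Searches for promptly decaying compressed higgsinos reach 205 GeV at the most favourable mass splitting [14], so Dirac I is close to their reach. Increasing $\delta$ until $|\mu|=210$ GeV gives $\Delta=4.5$.

Direct detection was not among the cuts of Ref. [6], and we have not imposed it. It now constrains even underabundant higgsinos [15]. The rate can be lowered through $a$, which the construction leaves free, but we do not claim that the points of Table 2 pass this test.

**Comparison.** For spectrum I the fine tuning falls from 32 to 3.8 in the DiracNMSSM and from 14 to 5.0 in the GNMSSM. Both values are well below the value of about 10 in Ref. [7], whose definition of $\Delta$ we use.

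Two differences of convention could affect the comparison with Ref. [6]:

- Differentiating with respect to masses instead of squared masses at most doubles our values, to 7.6 and 10.
- Loop corrections to the measure typically halve $\Delta$ [7], which would bring the earlier values to 16 and 7.

Neither difference accounts for the improvement.

## 5 Summary and Conclusions

The sensitivities of the weak scale to the mass parameters add up to $1-\mathcal A$, where $\mathcal A$ is fixed by the low-energy spectrum. This bounds the fine tuning from below for any boundary conditions. At small $\lambda$ and large $\tan\beta$ the total can be divided equally among eight parameters in the DiracNMSSM and six in the GNMSSM, with no larger sensitivity to $\lambda$.

The DiracNMSSM then has $\Delta\simeq4$ for a 3.3 TeV gluino and $\Delta\simeq9$ for a 5 TeV gluino. No point with the same $\mathcal A$ can do better by more than a factor of about two. Our DiracNMSSM points are less tuned than our GNMSSM points, the reverse of the order found in Ref. [6]. The bounds are not tight enough to establish this order for the true minima.

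These statements refer to the measure (3.1). Adding the sensitivities in quadrature gives about 12 for Dirac I. As in the earlier work, the gaugino mass ratios must be fixed by the underlying theory; if $b$ were varied, its sensitivity would be about 800 for spectrum I. For universal gaugino masses the bound (3.5) still holds, but there is no gaugino focus point and we do not improve on the value of about 70 in Ref. [6].

## A Renormalisation group coefficients

Let $t=\ln(\Lambda/Q)/8\pi^2$, $Y=y_t^2$ and $L=\lambda^2(t)$. The gauge couplings are $g_i^2=g_U^2/\eta_i$, with $\eta_i=1+b_ig_U^2t$ and $b_i=(33/5,1,-3)$. At one loop
$$
\frac{d\ln Y}{dt}=\sum_ic_ig_i^2-6Y-L,\qquad \frac{d\ln L}{dt}=\sum_i\tilde c_ig_i^2-3Y-4L,\tag{A.1}
$$
with $c_i=(13/15,3,16/3)$ and $\tilde c_i=(3/5,3,0)$.

Define $E=\exp\int_0^t\sum_i c_ig_i^2$, and $\tilde E$ in the same way with $\tilde c_i$. At lowest order in $L$ the solution is [16]
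$$
Y=\frac{Y_0E}{D},\qquad D=1+6Y_0\int_0^tE,\qquad L=\lambda^2\ell(t),\qquad \ell(t)=\frac{\tilde E}{\sqrt D}.\tag{A.2}
$$
For non-zero $L$ one has exactly $\exp(6\int Y)=1+6Y_0\int E\exp(-\int L)$. Expanding to first order and integrating by parts gives, at the end point $T$,
$$
\int_0^T(3Y+L)\,dt=\tfrac12\ln D(T)+\lambda^2K,\qquad K=\frac12\int_0^T\ell(t)\left[1+\frac{D(t)}{D(T)}\right]dt .\tag{A.3}
$$

The soft terms follow from the spurion method [17]. At $\Lambda$, for $m_0=A_\lambda=0$, we substitute
$$
g_i^{-2}\to g_U^{-2}(1-xM_i),\qquad Y_0\to Y_0\,e^{-xA_0+x^2m_{h_u}^2/2},\qquad \lambda^2\to\lambda^2e^{x^2(m_s^2+m_{h_u}^2+m_{h_d}^2)/2}.\tag{A.4}
$$
Primes denote $x$-derivatives at $x=0$. Differentiating (A.1) once and twice reproduces the RGEs for the trilinear couplings and the soft masses. Hence
$$
m_{h_u}^2(Q)=m_{h_u}^2+\left[\tfrac12\ln(\tilde E/D)-\lambda^2K\right]''-\frac{1-\eta_1^{-1}}{22}\left(m_{h_u}^2-m_{h_d}^2\right).\tag{A.5}
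$$
The last term comes from the hypercharge trace, which runs as $g_1^2$.

We insert this into $m_H^2\supset\sin^2\!\beta\,m_{h_u}^2(Q)+\cos^2\!\beta\,m_{h_d}^2(Q)$, keep $\cos^2\beta$ only in the small coefficient $c_d$, and drop the negligible product $\lambda^2m_{h_u}^2$. The coefficients in (2.4) are then
$$
\begin{gathered}
c_u=\frac{1+D^{-1}}2-\frac{1-\eta_1^{-1}}{22},\qquad c_d=\frac{1-\eta_1^{-1}}{22}+\cos^2\beta,\qquad c_A=\frac{(\ln D)'}{2D},\\
k=K,\qquad q=K'',\qquad \ell=\ell(T).
\end{gathered}\tag{A.6}
$$
From here on the primes act only through the gaugino masses, measured in units of $m_{1/2}$. All of them follow from
$$
(\ln E)'=\sum_i\frac{c_ig_U^2t\,M_i}{\eta_i},\qquad (\ln E)''=\sum_i\frac{c_i}{b_i}M_i^2\left(1-\eta_i^{-2}\right)\tag{A.7}
$$
and the same expressions for $\tilde E$.

For $Q\simeq2.5$ TeV we take $g_U^2=0.48$, $T=0.365$ and $D(T)=2.5$, which corresponds to $y_t^2(Q)=0.66$. Table 3 lists the functions for $(a,b)=(1,2.6)$.

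| $t/T$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $E$ | 1 | 1.510 | 2.346 | 3.825 | 6.740 |
| $(\ln E)'$ | 0 | 0.625 | 1.308 | 2.121 | 3.197 |
| $(\ln E)''$ | 0 | 2.29 | 4.70 | 7.59 | 11.80 |
| $D$ | 1 | 1.165 | 1.417 | 1.819 | 2.5 |
| $(\ln D)'$ | 0 | 0.047 | 0.214 | 0.549 | 1.130 |
| $(\ln D)''$ | 0 | 0.19 | 0.93 | 2.50 | 5.40 |
| $\ell$ | 1 | 1.078 | 1.126 | 1.136 | 1.100 |
| $(\ln\ell)'$ | 0 | 0.324 | 0.554 | 0.672 | 0.646 |
| $(\ln\ell)''$ | 0 | 1.61 | 2.72 | 3.25 | 2.96 |
| integrand of $K$ | 0.70 | 0.79 | 0.88 | 0.98 | 1.10 |
| integrand of $K''$ | −0.82 | 0.16 | 1.19 | 2.25 | 3.72 |

*Table 3. The one-loop running functions.*

Simpson's rule gives $K=0.32$ and $K''=0.45$. The singlet decouples at about $4Q$, which shortens these two integrals by $\ln4/8\pi^2=0.018$. This leaves $k=0.30$ and $q=0.39$. The other entries of (2.5) follow from the last column and $\eta_1(T)=2.16$.

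As a check, the table gives $A_t/m_{1/2}=(\ln D)'-(\ln E)'=-2.07$. The two-loop spectra of Table 1 have $-2.04$ and $-1.94$.

## B The Higgs potential at one loop

We need the part of $\text{Str}\,\mathcal M^4$ that is proportional to $|H|^2=v^2/2$. At large $\tan\beta$ the top–stop sector and the gaugino–higgsino sector give
$$
\text{Str}\,\mathcal M^4\supset\left[12y_t^2\left(m_Q^2+m_U^2+A_t^2\right)-12g_2^2M_2^2-4g'^2M_1^2\right]|H|^2 .\tag{B.1}
$$
Inserting this into (3.6), with $m_Q^2+m_U^2\simeq m_{\tilde t_1}^2+m_{\tilde t_2}^2$, yields (3.7).

The singlets add $2\lambda^2(m_s^2+m_{h_u}^2+m_{h_d}^2+A_\lambda^2)$, evaluated at $Q$, to the numerator of (3.7). The remaining terms are proportional to the hypercharge trace, to $\mu$, or to $\sin^22\beta$. For the points of Table 2 all of these together are at the level of 1–2%.

For completeness we rederive the threshold of Ref. [2], neglecting all masses except $M_s$ and $m_{\bar s}$. In a background $h_u=H$ the spectrum is as follows:

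- The scalar $s$ and one Dirac fermion have squared mass $M_s^2+L|H|^2$.
- The scalar $\bar s$ has squared mass $M_s^2+m_{\bar s}^2$ and mixes with $h_d$ through the entry $\sqrt L\,M_sH$.

With $f(u)=u\,[\ln(u/Q^2)-1]$, the Coleman–Weinberg potential gives
$$
\delta m_H^2=\frac{L}{16\pi^2}\left[f(M_s^2)-2f(M_s^2)+M_s^2\,\frac{f(M_s^2+m_{\bar s}^2)}{M_s^2+m_{\bar s}^2}\right]
=\frac{LM_s^2}{16\pi^2}\ln\left(1+\frac{m_{\bar s}^2}{M_s^2}\right).\tag{B.2}
$$
This has no explicit dependence on $Q$. The parameters $M_s$ and $m_{\bar s}^2$ can therefore carry part of the sum (3.3) without increasing $\mathcal A$ at one loop.
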